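\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Band warping, valence edge states and the approach to Landau levels
in Quantum Well Wires in high magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the law by which the valence subbands and edge states of a Quantum
Well Wire merge into Landau levels. We use the $4\times4$ Luttinger
Hamiltonian with uniform band parameters, without the axial approximation and
without truncating the basis. A barrier at $X$ magnetic lengths from the orbit
center shifts an electron level by an amount which falls as $e^{-X^2}$. We
prove that for non-degenerate hole levels the law is $e^{-\alpha X^2}$, and we
obtain $\alpha$ in closed form. It depends on the band warping and on the
direction of the wire, but not on the level, on the well profile or on the
field. In GaAs, $\alpha=0.77$ for a $[010]$ wire and $0.47$ for a $[110]$ wire,
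so that the axial approximation fails by an exponentially large factor. The
same exponent fixes the shift of the interband transitions and bounds their
residual linear polarization.
\end{abstract}

\maketitle

A magnetic field turns the one-dimensional subbands of a Quantum Well Wire
(QWW) into edge states near the lateral barriers, and into the Landau levels of
the parent Quantum Well (QW) far from them. For conduction electrons this
transition, which underlies the edge picture of the Quantum Hall
effect~\cite{halperin,debievre}, is known precisely. If the orbit center lies
at $X\gg1$ magnetic lengths from an infinite barrier, the level of oscillator
number $m$ is shifted by an amount proportional to
$X^{2m+1}e^{-X^2}$~\cite{hislop}.

For holes the problem is harder, because heavy-hole (HH) and light-hole (LH)
states are coupled. Extending the work of Bockelmann and
Bastard~\cite{bockelmann}, Goldoni and Fasolino~\cite{gf} computed the valence
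edge states of rectangular QWWs. They found that the hole levels reach their
two-dimensional values in an irregular way, that the axial approximation is
poor, and that the transition can be followed with polarized light. They
attributed the irregular behavior to the different oscillator numbers which are
mixed in each state. Later work has treated other cross sections and the cubic
terms numerically~\cite{grmf,csontos}, and has solved exactly the isotropic
cylindrical wire in a parallel field~\cite{adelsberger}. Haldane and
Shen~\cite{haldane} have studied Landau orbits without rotational symmetry in a
single band, and have computed the zeros of the associated entire functions. We
are not aware of any previous determination of the hole counterpart of the
$e^{-X^2}$ law for a warped valence band.

In this paper we obtain this law. The shift of a hole level falls as
$e^{-\alpha(\theta)X^2}$, with
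\begin{equation}
\alpha(\theta)=\frac{\sqrt{1-\eta^2}}{1+\eta\,|\sin2\theta|}\,,\qquad
\eta=\left[\frac{3(\gamma_3^2-\gamma_2^2)}{\gamma_1^2-4\gamma_2^2}\right]^{1/2},
\label{alpha}
\end{equation}
where the $\gamma_i$ are the Luttinger parameters and $\theta$ is the angle
between the wire and the $[010]$ axis. We prove upper and lower bounds with the
same exponent. Since $\alpha<1$, no finite mixture of oscillator states can
account for the result. That decay rates are tied to the complex band structure
is a familiar idea~\cite{combes,herbst}. The main task here is to show that the
slowest decay allowed by the band structure does occur in each level. For this
we adapt the logarithmic convexity method of Agmon and Nirenberg~\cite{agmon},
and we use the analyticity of the coherent state
representation~\cite{bargmann}.

Section~\ref{sec:method} defines the model and relates the level shifts to the
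tails of the Landau states. Equation~(\ref{alpha}) is derived in
Sec.~\ref{sec:edge}, and its optical consequences in Sec.~\ref{sec:optics}.
Section~\ref{sec:conclusions} collects the conclusions and the limits of the
analysis.

\section{Method}
\label{sec:method}

The wire is cut from a (001) QW by two infinite barriers. The $x$ axis is
normal to the barriers and makes an angle $\theta$ with $[100]$; the geometry
of Ref.~\cite{gf} is $\theta=0$. Hole energies are counted as positive inside
the valence band. Unlike Ref.~\cite{gf}, we take the $\gamma_i$ to be
independent of $z$. We assume
\begin{equation}
\gamma_1>2\gamma_2>0\,,\qquad 0<\eta^2\le 1/2\,,
\label{range}
\end{equation}
which holds for all the materials of Table~\ref{tab}. We write
$\alpha_0=\alpha(0)=(1-\eta^2)^{1/2}$ and $\beta=1-2\eta^2$, so that
$0\le\beta<1$. The letters $c$ and $C$ denote positive constants which may
change from line to line.

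\subsection{Case $B=0$}

From the zero-field problem we only need the complex band structure. In the
crystal axes the Luttinger matrix~\cite{luttinger} is
\begin{equation}
Q({\bf k})=\Big(\gamma_1+\frac52\gamma_2\Big){\bf k}^2
-2\gamma_2\sum_ik_i^2J_i^2-2\gamma_3\sum_{i<j}k_ik_j(J_iJ_j+J_jJ_i)\,.
\end{equation}
The square of $Q-\gamma_1{\bf k}^2$ is the scalar
$4\gamma_2^2({\bf k}^2)^2+12(\gamma_3^2-\gamma_2^2)\sum_{i<j}k_i^2k_j^2$.
Therefore, for real or complex ${\bf k}$,
\begin{equation}
Q^{-1}=\frac{2\gamma_1{\bf k}^2-Q}{(\gamma_1^2-4\gamma_2^2)\,P}\,,\qquad
P=\sum_ik_i^4+2\beta\sum_{i<j}k_i^2k_j^2\,.
\label{inverse}
\end{equation}
For real ${\bf k}\ne0$ the HH and LH energies have positive sum and product, so
that $Q\ge c{\bf k}^2$. We write $Q_\theta(\lambda,q,k)$ for $Q$ as a function
of the components of ${\bf k}$ across the wire, along the wire and along $z$.
The spinor basis is always referred to the crystal axes.

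We shall use two properties. The first is that, for each $0<a<\alpha(\theta)$,
\begin{equation}
|Q_\theta(s+i\tau,q,k)\,v|\ge c\,(s^2+q^2+k^2)\,|v|
\qquad\mbox{if }|\tau|\le a|q|\,,
\label{strip}
\end{equation}
where $s,\tau,q,k$ are real and $v$ is any spinor. By homogeneity and
compactness it suffices to show that $P\neq0$ for $(s,q,k)\ne0$. This is clear
for $q=0$. For $q\neq0$ we set $P_\pm=k_x^2+k_y^2\pm2\eta k_xk_y$, in the
crystal axes, and note that
\begin{equation}
P=(P_++\beta k^2)(P_-+\beta k^2)+(1-\beta^2)k^4\,.
\label{factor}
\end{equation}
The quadratic forms $P_\pm$ have determinant $\alpha_0^2$, and take the values
$n_\pm=1\pm\eta\sin2\theta$ on the unit normal to the barriers. Minimizing over
$s$, we find ${\rm Re}\,P_\pm\ge\alpha_0^2q^2/n_\pm-\tau^2n_\pm>0$. A product
of two numbers with positive real parts cannot lie on $(-\infty,0]$, and so
(\ref{factor}) does not vanish.

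The second property concerns $\theta=0$. Let $\rho^2=q^2+k^2>0$ and
$S=(q^4+2\beta q^2k^2+k^4)^{1/2}$. Then $P=\lambda^4+2\beta\rho^2\lambda^2+S^2$
has the roots
\begin{equation}
\lambda=\pm R\pm i\Lambda\,,\qquad
R^2=\frac{S-\beta\rho^2}{2}\,,\qquad \Lambda^2=\frac{S+\beta\rho^2}{2}\,.
\label{roots}
\end{equation}
They are four distinct numbers, because
$S^2-\beta^2\rho^4=(1-\beta^2)(q^4+k^4)+2\beta(1-\beta)q^2k^2>0$. Since
$S\ge q^2+\beta k^2$ and $\partial_q\Lambda^2=q[\beta+(q^2+\beta k^2)/S]$, we
have, for $q>0$,
\begin{equation}
\Lambda\ge\alpha_0q\,,\qquad 0\le\partial_q\Lambda\le\alpha_0^2\,q/\Lambda\,.
\label{Lambda}
\end{equation}
The first inequality is an equality only at $k=0$, where $R=\eta q$.

\subsection{Case $B\neq0$}

The field is along $z$. We measure lengths in units of $l_m=(\hbar/eB)^{1/2}$,
energies in units of $\hbar^2/2m_0l_m^2$, and $x$ from the orbit center. The
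hole Hamiltonian of the QW is
\begin{equation}
H=Q_\theta(p,x,K)+W\,,\qquad p=-i\partial_x\,,\quad K=-i\partial_z\,,
\label{H}
\end{equation}
where the product of $p$ and $x$ is symmetrized. The term $W$ is any bounded
Hermitian operator acting on $z$ and on the spinor index. It contains the QW
potential, of arbitrary profile, the Zeeman term and, if present, the strain.
In our units $\|W\|$ remains bounded as $B\to\infty$. We use only the fact that
$K$ is self-adjoint and commutes with $x$, $p$ and ${\bf J}$. Hence the results
also apply if the four components are expanded in one finite set of functions
of $z$.

We denote by $|v(x)|$ the norm over $z$ and spin, by $\|v\|$ the full norm, and
we set $\|v\|_1^2=\|v\|^2+\|pv\|^2+\|xv\|^2+\|Kv\|^2$. Let
\begin{equation}
|w\rangle=\pi^{-1/4}e^{-(x-w_1)^2/2+iw_2x}\,,\qquad w=(w_1,w_2)\,,
\label{coherent}
\end{equation}
be the coherent states. The operator
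$\int Q_\theta(w_2,w_1,K)\,|w\rangle\langle w|\,d^2w/2\pi$ differs from
$Q_\theta(p,x,K)$ by a constant matrix. Thus $Q\ge c{\bf k}^2$ implies
\begin{equation}
\langle v,Hv\rangle\ge c\|v\|_1^2-C\|v\|^2\,.
\label{coercive}
\end{equation}
For a real function $\zeta(x)$, and with $A=Q_\theta(1,0,0)$, integration by
parts gives the usual localization formula
\begin{equation}
\langle\zeta v,H\zeta v\rangle
={\rm Re}\,\langle\zeta^2v,Hv\rangle+\langle\zeta'v,A\zeta'v\rangle\,.
\label{ims}
\end{equation}

The Landau levels $E_1\le E_2\le\dots$ are the eigenvalues of $H$ below the
threshold $E_c$ of its essential spectrum. The levels $\tilde E_n$ of the wire
are obtained by requiring that the envelope function vanish at the barriers. We
call $X$ the distance from the orbit center to the nearer barrier; the other
barrier may be at infinity. The substitution $(x,K)\to(-x,-K)$ preserves the
form of (\ref{H}). We may thus place the nearer barrier at $x=X$, and all
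estimates for $x>0$ hold for $x<0$ as well. Our object is the shift
\begin{equation}
\Delta_n=\tilde E_n-E_n\,.
\end{equation}
By the min-max principle $\Delta_n\ge0$, and $\Delta_n$ cannot increase when a
barrier recedes. At a single barrier, therefore, the valence branches are
monotonic in the orbit center, however complicated their shape.

We now relate $\Delta_n$ to the tail weight of a normalized state,
\begin{equation}
\mu_\psi(X)=\int_X^\infty|\psi(x)|^2dx\,.
\end{equation}
For an upper bound, take $\zeta=1$ for $|x|\le X-1/X$ and $\zeta=0$ for
$|x|\ge X$, with linear interpolation. Let $v$ be a normalized combination of
the first $n$ Landau states $\psi_j$. We apply (\ref{ims}) to $H-E_n$ and write
$\zeta^2=1+(\zeta^2-1)$. Since $\langle v,(H-E_n)v\rangle\le0$, only the tails
contribute to the bound, and the trial functions $\zeta v$ give
\begin{equation}
\Delta_n\le CX^2\sum_{j\le n}\int_{|x|>X-1/X}|\psi_j|^2dx\,,
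\label{upper}
\end{equation}
as soon as the sum is less than $1/2$.

For a lower bound, let $\chi$ be the characteristic function of $x>X$, and let
$E_n(t)$ be the $n$th level of $H+t\chi$, $t\ge0$. Since $\chi$ vanishes in the
wire, $E_n(t)\le\tilde E_n$. If $\tilde E_n<E_c$, then $E_n(t)$ is a discrete
eigenvalue, piecewise analytic in $t$~\cite{kato}, and the Hellmann--Feynman
formula gives
\begin{equation}
\Delta_n\ge\int_0^1\mu_{\psi^{(t)}}(X)\,dt\,,
\label{lower1}
\end{equation}
where $\psi^{(t)}$ is a normalized eigenfunction of $H+t\chi$ with energy
$E_n(t)$.

If $E_n$ is non-degenerate, at a distance $g$ from the rest of the spectrum, we
can use $\psi_n$ itself. Take $t=g/4$, so that $0\le E_n(t)-E_n\le t$. The
restriction of $H+t\chi-E_n(t)$ to the complement of $\psi_n$ has an inverse of
norm at most $1/3t$. Eliminating this complement, we find
$E_n(t)-E_n\ge(t-t^2/3t)\,\|\chi\psi_n\|^2$, whence
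\begin{equation}
\Delta_n\ge\frac g6\,\mu_{\psi_n}(X)\,.
\label{lower2}
\end{equation}

\section{Energy levels and tails of the edge states}
\label{sec:edge}

We prove the following two statements.

(I) Let $\theta=0$ and $\tilde E_n<E_c$, and let $E_*$ be an upper bound for
$\|W\|$ and $\tilde E_n$. There are constants $C$ and $X_0$, depending only on
$n$, $E_*$ and the $\gamma_i$, such that
\begin{equation}
e^{-C\ln^2X}\;\le\;\Delta_n\,e^{\alpha_0X^2}\;\le\;X^C
\qquad\mbox{for }X\ge X_0\,.
\label{resultI}
\end{equation}

(II) Let $\theta$ be arbitrary, let $W$ be fixed and commute with
$e^{i\pi J_z/2}$, and let $E_n$ be non-degenerate. Then
\begin{equation}
\lim_{X\to\infty}X^{-2}\ln\Delta_n=-\alpha(\theta)\,.
\label{resultII}
\end{equation}

The condition on $W$ in (II) is met by any QW potential, by the Zeeman term and
by biaxial strain. Statement (I) needs neither this condition nor a gap between
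levels, so that it holds through crossings and anticrossings. It is also
uniform in the field. At the center of a $[010]$ wire of fixed width $d_x$,
where $X=d_x/2l_m$, each level which stays bound obeys
\begin{equation}
\ln\Delta_n=-\sqrt{1-\eta^2}\;\frac{eBd_x^2}{4\hbar}+O(\ln^2B)
\qquad\mbox{as }B\to\infty\,.
\label{field}
\end{equation}

These results have no analogue in the axial approximation, in which $Q$ is
averaged over rotations about $z$. The total angular momentum is then
conserved, each Landau state contains finitely many oscillator functions, and
(\ref{upper}) gives $\Delta_n\le X^Ce^{-X^2}$. The true shift is larger by a
factor of at least $\exp[(1-\alpha)X^2-o(X^2)]$. Moreover, away from the cubic
axes $1-\alpha$ is of order $(\gamma_3-\gamma_2)^{1/2}$ for weak warping. This
is why a moderate warping halves the exponent of $[110]$ wires
(Table~\ref{tab}).

\subsection{Wires along $[010]$}

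Let $\theta=0$, and let $\psi$ be a normalized eigenfunction of $H+t\chi$, with
$0\le t\le1$ and energy $E\le E_*$. All constants in this subsection depend
only on $E_*$ and the $\gamma_i$. We shall show that, for large $x$,
\begin{equation}
e^{-C\ln^2x}\le e^{\alpha_0x^2}\mu_\psi(x)\le x^C\,.
\label{tail}
\end{equation}
Statement (I) then follows from (\ref{upper}) and (\ref{lower1}).

{\em Reduction to first order.} By (\ref{coercive}), $|E|\le C$ and
$\|\psi\|_1\le C$. We can therefore fix $L\ge2$ so that $|x|\le L$ carries at
least half the weight of $\psi$. Next we write the equation as
$Q_0(p,x,K)\psi=f$, with $\|f\|\le C$, and apply (\ref{coercive}), without $W$,
at each spectral value $k$ of $K$:
\[
\|p\psi_k\|^2+(1+k^2)\|\psi_k\|^2\le C(\|f_k\|+\|\psi_k\|)\,\|\psi_k\|\,.
\]
Hence $(1+k^2)\|\psi_k\|$ and $|k|\,\|p\psi_k\|$ are at most
$C(\|f_k\|+\|\psi_k\|)$, and
\begin{equation}
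\|K^2\psi\|+\|Kp\psi\|\le C\,.
\label{regular}
\end{equation}

For $x\ge-L$ we set $q=\max(x,2)$, $\rho=(q^2+K^2)^{1/2}$ and
$u=(\rho\psi,p\psi)$. If $Q_0(\lambda,q,K)=A\lambda^2+A_1\lambda+A_2$, the
eigenvalue equation becomes
\begin{equation}
pu={\cal C}u+r\,,\qquad
{\cal C}=\begin{pmatrix}0&\rho\\-A^{-1}A_2/\rho\;&-A^{-1}A_1\end{pmatrix},
\qquad |r|\le C|u|/q\,.
\end{equation}
The remainder contains the derivative of $\rho$, the term $W+t\chi-E$ and the
constant which arises from ordering $p$ and $x$. Each of these contributes at
most $C|\psi|\le C|u|/q$. On $[-L,2]$ the remainder also contains the terms due
to $q\neq x$, which are at most $C|u|$.

At each value of $K$, the eigenvalues of ${\cal C}$ are the roots
(\ref{roots}). Solving $({\cal C}-\lambda)u=f$ requires a single inversion of
$Q_0(\lambda,q,k)$, so by (\ref{inverse}) the resolvent of ${\cal C}$ has
simple poles. Thus ${\cal C}$ is diagonalizable. Its four spectral projectors
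$\Pi_j$ are smooth and homogeneous of degree zero in $(q,k)\ne0$, which gives
$\|\Pi_j\|\le C$ and $\|\partial_x\Pi_j\|\le C/q$. The vector
$U=(\Pi_1u,\dots,\Pi_4u)$ satisfies $c|u|\le|U|\le C|u|$ and
\begin{equation}
U'=(D+i\Omega)U+r_1\,,\qquad |r_1|\le C|U|/q\,.
\label{diagonal}
\end{equation}
Here $D$ and $\Omega$ are commuting self-adjoint operators, equal to
$\pm\Lambda(q,K)$ and $\pm R(q,K)$ on the four blocks. By (\ref{regular}),
$\rho U$ and $U'$ are locally square integrable, which justifies the
differentiations below.

{\em Upper bound.} Let $N_\pm(x)$ be the squared norm of the part of $U$ on
which $D=\pm\Lambda$. From (\ref{Lambda}) and (\ref{diagonal}),
\[
\pm N_\pm'\ge2\alpha_0xN_\pm-C(N_++N_-)/x\qquad(x\ge2)\,.
\]
Beyond some fixed $x_*$, the function $N_+-N_-$ is therefore non-decreasing. It
is also integrable, so that $N_+\le N_-$ and $N_-'\le(-2\alpha_0x+C/x)N_-$. We
integrate from a point of $[x_*,x_*+1]$ at which $N_-\le C$, and obtain, for
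large $x$,
\begin{equation}
|u(x)|^2\le x^Ce^{-\alpha_0x^2}\,.
\label{uupper}
\end{equation}
This gives the right-hand inequality of (\ref{tail}).

{\em Lower bound.} By (\ref{Lambda}), components with large $K$ decay faster
than $e^{-\alpha_0x^2/2}$. We must exclude that $W$ transfers the whole state
to such components. Let $\langle\,\cdot\,\rangle$ be the expectation value in
$U(x)/|U(x)|$, and define
\[
T=q(D+\alpha_0q)\,,\qquad\nu=\langle T\rangle\,,\qquad
\sigma^2=\langle(T-\nu)^2\rangle\,.
\]
When we differentiate $\nu$ by means of (\ref{diagonal}), $\Omega$ drops out,
$D=T/q-\alpha_0q$ contributes $2\sigma^2/q$, and $r_1$ contributes at least
$-C\sigma/q$. Thus
\begin{equation}
q\nu'\ge q\langle T'\rangle+2\sigma^2-C\sigma\,.
\label{nu}
\end{equation}
For $x<2$ we have $T'=0$. For $x>2$ we use (\ref{Lambda}). On the blocks with
$D=\Lambda$ it gives $T'\ge0$. On the others $T=-q\delta$, with
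$0\le\delta=\Lambda-\alpha_0q\le\Lambda$, and
\[
T'=-\Lambda+2\alpha_0q-q\,\partial_q\Lambda\ge-\delta^2/\Lambda\,.
\]
In all cases, therefore, both $qT'\ge-|T|$ and $qT'\ge-T^2/\alpha_0q^2$ hold.
Now $\langle|T|\rangle\le|\nu|+\sigma$, $\langle T^2\rangle=\nu^2+\sigma^2$ and
$\alpha_0q^2>1$. Minimizing (\ref{nu}) over $\sigma$, we find the two
inequalities
\begin{equation}
q\nu'\ge-|\nu|-C\,,\qquad q\nu'\ge-\nu^2/\alpha_0q^2-C\,.
\label{two}
\end{equation}

To integrate them we need a starting point. Since $\|p\psi\|\le C$, the
function $|\psi(x)|$ is uniformly H\"older continuous, and so $|\psi|\ge c$ on
a subinterval of $[-L,L]$ of length $c$. By (\ref{regular}), this subinterval
contains a point $x_1$ where $|\rho U|\le C$. Thus $|U(x_1)|\ge c$ and
$|\nu(x_1)|\le C$.

Let $\nu_-=\max(-\nu,0)$. For $x\ge x_1$, the first of (\ref{two}) gives
$\nu_-\le Cq$. The second then gives $\nu_-'\le C/q$, that is,
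$\nu_-\le C\ln q$. Consequently
\[
(\ln|U|)'\ge\langle D\rangle-C/q\ge-\alpha_0q-C\,(\ln q)/q
\]
as long as $U\ne0$. This shows that $U$ never vanishes, and that
\begin{equation}
|u(x)|^2\ge e^{-\alpha_0x^2-C\ln^2x}\qquad(x\ge L)\,.
\label{ulower}
\end{equation}
Finally, we use (\ref{coercive}) and (\ref{ims}) with a function $\zeta$ which
rises from 0 to 1 between $x$ and $x+1/x$. They bound the integral of $|u|^2$
over $[x+1/x,x+2/x]$ by $Cx^2\mu_\psi(x)$. Together with (\ref{ulower}), this
completes the proof of (\ref{tail}) and of (I).

\subsection{Wires of arbitrary orientation}

{\em Upper bound.} We first show that, if $(H-E)v=f$ and $0<a<\alpha(\theta)$,
then
\begin{equation}
\|e^{ax^2/2}v\|_1\le C\big(\|e^{ax^2/2}f\|+\|v\|\big)\,.
\label{weighted}
\end{equation}
We use an exponential weight, as in Ref.~\cite{combes}. The bounded function
$\Phi=ax^2/[2(1+\epsilon x^2)]$ satisfies $|\Phi'|\le a|x|$ and
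$|\Phi''|\le a$. The function $v_\epsilon=e^\Phi v$ obeys the equation for $v$
with $p$ replaced by $p+i\Phi'$ and $f$ by $e^\Phi f$. Take a smooth partition
$\sum_j\zeta_j^2=1$, with $\zeta_j(x)=\zeta_0(x-j)$ supported in
$I_j=[j-1,j+1]$. Commuting $\zeta_j$ through the operator, and freezing $x$ and
$\Phi'$ at $x=j$, produces only terms of first degree in $p,x,K$ with bounded
coefficients. Hence
\[
\|Q_\theta(p+i\Phi'(j),j,K)\,\zeta_jv_\epsilon\|
\le\|\zeta_je^\Phi f\|+C\|v_\epsilon\|_{1,I_j}\,,
\]
where the last norm is restricted to $I_j$. By Fourier transformation and
(\ref{strip}), the left side is at least $c|j|\,\|\zeta_jv_\epsilon\|_1$. We
square and sum over $|j|\ge N$:
\[
N^2\|v_\epsilon\|^2_{1,|x|>N}\le C\|e^\Phi f\|^2+C\|v_\epsilon\|_1^2\,.
\]
For a large $N$, independent of $\epsilon$, the part of the last term with
$|x|>N$ is absorbed on the left. The rest is bounded by
$C\|v\|_1^2\le C(\|f\|^2+\|v\|^2)$. Letting $\epsilon\to0$ we obtain
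(\ref{weighted}). With $f=0$, and with (\ref{upper}), it gives
\begin{equation}
\Delta_n=O(e^{-aX^2})\qquad\mbox{for every }a<\alpha(\theta)\,.
\label{upperII}
\end{equation}

{\em Phase space formulation.} For the lower bound we continue the result for
$\theta=0$ to all directions. Let $\psi=\psi_n$, written in the frame
$\theta=0$. A change of $\theta$ is a rotation of the pair $(x,p)$, and is
implemented by a unitary operator. The coordinate across the rotated wire is
$\xi_1x+\xi_2p$, with $\xi=(\cos\theta,-\sin\theta)$. For any real vector $\xi$
we define
\begin{equation}
Z(\xi)=\|e^{\xi_1x+\xi_2p}\psi\|^2\,,\qquad
G_\pm=\frac1{\alpha_0}\begin{pmatrix}1&\pm\eta\\\pm\eta&1\end{pmatrix}.
\end{equation}
Note that $\det G_\pm=1$, and that $\max_\pm\xi\cdot G_\pm\xi=1/\alpha(\theta)$
for the unit vector above. Equation (\ref{weighted}) implies
\begin{equation}
\limsup_{t\to\infty}t^{-2}\ln Z(t\xi)\le\max_\pm\,\xi\cdot G_\pm\xi\,.
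\label{Zupper}
\end{equation}
We shall prove that the limit exists and equals the right side.

Let $h(w)=|\langle w|\psi\rangle|^2$ be the Husimi function, summed over $z$
and spin. Since $\|e^{-\xi_1x-\xi_2p}|w\rangle\|^2=e^{\xi^2-2\xi\cdot w}$, the
Schwarz inequality gives
\begin{equation}
h(w)\le Z(\xi)\,e^{\xi^2-2\xi\cdot w}\,.
\label{schwarz}
\end{equation}
By (\ref{coherent}), $e^{w_1^2/2}\langle w|\psi\rangle$ is an entire
vector-valued function of $w_1-iw_2$. Hence $\ln h+w_1^2$ is subharmonic, and
so is $\ln h+w\cdot\Gamma w$ for any symmetric matrix $\Gamma$ of unit trace.
The matrices $(1+G_\pm)^{-1}$ have unit trace, because $\det G_\pm=1$.

{\em A point where the bound is attained.} Let $\xi_0=(1,0)$ and
$\varphi_t=Z(t\xi_0)^{-1/2}e^{tx}\psi$. By (\ref{tail}) and (\ref{uupper}),
\begin{equation}
\ln Z(t\xi_0)=t^2/\alpha_0+O(\ln^2t)\,.
\label{Z0}
\end{equation}
By (\ref{uupper}) and (\ref{Z0}), the parts of $\varphi_t$, $p\varphi_t$ and
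$K\varphi_t$ outside $|x-t/\alpha_0|\le t^{1/2}$ are smaller than any power of
$t$, even when multiplied by powers of $x$. Equations (\ref{coercive}) and
(\ref{ims}), with $\zeta=e^{tx}$, give $\|\varphi_t\|_1\le Ct$. In the equation
$Q_0(p+it,x,K)\varphi_t=(E_n-W)\varphi_t$ we may therefore replace $x$ by
$t/\alpha_0$, with an error $O(t^{3/2})$. Thus
\begin{equation}
\|Q_0(p/t+i,\,1/\alpha_0,\,K/t)\,\varphi_t\|\to0\,.
\end{equation}
The smallest singular value of $Q_0(s+i,1/\alpha_0,k)$ tends to infinity for
large real $(s,k)$. By (\ref{roots}) and (\ref{Lambda}), it vanishes only at
$k=0$, $s=\pm\eta/\alpha_0$. In the state $\varphi_t$, therefore, the
distribution of $x/t$ concentrates at $1/\alpha_0$, and that of $p/t$ on the
two points $\pm\eta/\alpha_0$.

Let $h_t$ be the Husimi function of $\varphi_t$. The marginals of $h_t/2\pi$
are the distributions of $x$ and $p$, convolved with a fixed Gaussian. It
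follows that $h_t\ge t^{-2}$ at some point within $o(t)$ of $tG_+\xi_0$ or of
$tG_-\xi_0$. Given any sequence $t\to\infty$, we pass to a subsequence on which
the sign is fixed. We take it to be $+$; for the other sign, one reflects $w_2$
and $\xi_2$ in what follows. Set
\[
\Gamma=(1+G_+)^{-1}\,,\qquad w_*=\Gamma^{-1}\xi_0\,,\qquad
F_t(w)=t^{-2}\ln h(tw)+w\cdot\Gamma w\,.
\]
From (\ref{coherent}) we have
$h(w+t\xi_0)=Z(t\xi_0)\,e^{-2tw_1-t^2}h_t(w)$. Using (\ref{Z0}) and
$w_*\cdot\Gamma w_*=1+1/\alpha_0$, we conclude that there are points
$w_t\to w_*$ with $\liminf F_t(w_t)\ge0$.

{\em Continuation to a sector.} We use the following compactness
theorem~\cite{hormander}. Let a sequence of subharmonic functions in the plane
be uniformly bounded above on compact sets, and not tend to $-\infty$ uniformly
on compact sets. Then a subsequence converges in $L^1_{\rm loc}$ to a
subharmonic function $F$, and on each compact set the upper limit of the
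suprema is at most the supremum of $F$. Since $h\le1$, the theorem applies to
$F_t$. By upper semicontinuity, the limit satisfies $F(w_*)\ge0$.

For $\xi$ in the closed first quadrant, (\ref{Zupper}) and (\ref{schwarz}) give
$F(w)\le(w-\Gamma^{-1}\xi)\cdot\Gamma(w-\Gamma^{-1}\xi)$. If $\Sigma$ is the
image of this quadrant under $\Gamma^{-1}$, we have
\begin{equation}
F(w)\le{\rm dist}(w,\Sigma)^2\,.
\label{sector}
\end{equation}
The point $w_*$ lies on a side of the sector $\Sigma$. We claim that $F=0$
inside $\Sigma$. Otherwise, by the maximum principle, $F<0$ there. Take a
half-disc in $\Sigma$ centered at $w_*$, and a closed arc of its boundary
interior to $\Sigma$. In the half-disc, $F$ is at most a negative multiple of
the harmonic measure of this arc. The harmonic measure has a non-zero normal
derivative at $w_*$, so that $F\le-c\,{\rm dist}(w,\partial\Sigma)$ for
$w\in\Sigma$ near $w_*$. With (\ref{sector}), the mean of $F$ on a circle of
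small radius $r$ around $w_*$ is at most $-cr+r^2<0$. This contradicts
subharmonicity, since $F(w_*)\ge0$.

For $\xi$ in the open first quadrant we can now choose points
$w\to\Gamma^{-1}\xi$ at which $F_t\to0$. At these points (\ref{schwarz}) gives
\[
\liminf t^{-2}\ln Z(t\xi)\ge\xi\cdot\Gamma^{-1}\xi-\xi^2=\xi\cdot G_+\xi\,.
\]
The other quadrants follow by symmetry. The rotation ${\cal R}$ by $\pi/2$
about $z$ is the product of a Fourier transformation in $x$ and of
$e^{i\pi J_z/2}$, and it commutes with $H$. Since $E_n$ is non-degenerate,
$\psi$ is an eigenvector of ${\cal R}$, and $Z$ is invariant under quarter
turns of $\xi$. The axes are covered by (\ref{Z0}). The sequence $t\to\infty$
was arbitrary, so the limit in (\ref{Zupper}) exists and equals the right side
for every $\xi$.

{\em Lower bound.} We return to the frame $\theta$ and write
$\alpha=\alpha(\theta)$. We have shown that
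$\int e^{2tx}|\psi|^2dx=\exp[t^2/\alpha+o(t^2)]$. Fix a small $\epsilon>0$. By
(\ref{weighted}), with $a$ close to $\alpha$, the region
$|x-t/\alpha|>\epsilon t$ contributes at most
$C\exp[t^2(1/\alpha-\alpha\epsilon^2/2)]$, which is negligible. Hence
\[
\mu_\psi\big(t/\alpha-\epsilon t\big)
\ge\exp[-t^2(1/\alpha+2\epsilon)-o(t^2)]\,.
\]
Letting $t\to\infty$ and then $\epsilon\to0$, we find
$\liminf X^{-2}\ln\mu_\psi(X)\ge-\alpha$. With (\ref{lower2}) and
(\ref{upperII}), this proves (II).

\section{Optical absorption}
\label{sec:optics}

We keep the assumptions of (II) and, as in Ref.~\cite{gf}, neglect excitons.
Interband transitions conserve the orbit center. The electron envelope is
$\tilde\phi(x)\psi^e(z)$, where $\tilde\phi$ is an eigenfunction of $p^2+x^2$
in the wire, which tends to a Hermite function $\phi$ as $X\to\infty$. The
shift of the transition energy is the sum of the electron and hole shifts. Both
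are non-negative and $\alpha<1$, so that the transition energy obeys
(\ref{resultII}) as well. The last trace of the lateral confinement thus comes
from the hole, in spite of its larger mass. If the asymptotic shift at the wire
center were analyzed with the electron law, the inferred width would be
$\alpha^{1/2}d_x$. In GaAs this is $0.88\,d_x$ for a $[010]$ wire and
$0.68\,d_x$ for a $[110]$ wire.

We turn to the polarization. Let $\tilde\psi$ be the hole state in the wire,
and let $\tilde M_j=\langle\tilde\phi\psi^e,\tilde\psi_j\rangle$ be the overlap
with its component $J_z=j$. For light along $z$, with circular components
$e_\pm$, the strength summed over the electron spin is proportional to
\begin{equation}
I=\Big|e_-\tilde M_{3/2}+\frac{e_+\tilde M_{-1/2}}{\sqrt3}\Big|^2
+\Big|e_+\tilde M_{-3/2}+\frac{e_-\tilde M_{1/2}}{\sqrt3}\Big|^2\,,
\label{strength}
\end{equation}
up to phase conventions. Let $M_j$ be the same overlaps in the QW. The function
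$\phi$ is an eigenfunction of the Fourier transformation, $\psi$ is an
eigenvector of ${\cal R}$, and $e^{i\pi J_z/2}$ has four distinct eigenvalues.
Therefore at most one $M_j$ is non-zero. We consider an allowed transition, for
which exactly one is. We show that, for any two orthogonal in-plane
polarizations $x,y$ and for every $a<\alpha(\theta)$,
\begin{equation}
\frac{|I_x-I_y|}{I_x+I_y}=O(e^{-aX^2})\,,\qquad
1-\frac{|I_{\sigma^+}-I_{\sigma^-}|}{I_{\sigma^+}+I_{\sigma^-}}
=O(e^{-2aX^2})\,.
\label{polar}
\end{equation}

Write $O(\varepsilon)$ for a quantity which is $O(e^{-aX^2/2})$ for every
$a<\alpha(\theta)$. By (\ref{strength}), it suffices to prove that
$\tilde M_j=M_j+O(\varepsilon^2)$. Let $\zeta$ be a smooth cutoff, equal to 1
for $|x|\le X-1$ and to 0 for $|x|\ge X$. By (\ref{weighted}), $\zeta\psi$
solves the eigenvalue equation of the wire up to
$[H,\zeta]\psi=O(\varepsilon)$. For large $X$ the rest of the spectrum of the
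wire is at a distance of at least $g/2$. The spectral theorem and
(\ref{coercive}) then give $\|\tilde\psi-\psi\|_1=O(\varepsilon)$, where
$\tilde\psi$ is extended by zero and its phase is fixed by
$\langle\psi,\tilde\psi\rangle>0$. In particular,
$\langle\psi,\tilde\psi\rangle=1-O(\varepsilon^2)$. Moreover
$[H,\zeta]\tilde\psi$ and $(1-\zeta)\tilde\psi$ are $O(\varepsilon)$, and are
supported in $|x|\ge X-1$.

Let $f$ be a fixed function with $\|e^{ax^2/2}f\|<\infty$ for all
$a<\alpha(\theta)$. We write $f=\psi\langle\psi,f\rangle+(H-E_n)v$. By
(\ref{weighted}), $v$ has the same decay as $f$. Therefore
\[
\langle f,\zeta\tilde\psi\rangle
=\langle f,\psi\rangle\langle\psi,\zeta\tilde\psi\rangle
+\langle v,[H,\zeta]\tilde\psi\rangle
+\Delta_n\langle v,\zeta\tilde\psi\rangle
=\langle f,\psi\rangle+O(\varepsilon^2)\,,
\]
and so $\langle f,\tilde\psi-\psi\rangle=O(\varepsilon^2)$. The same argument
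applies to $\tilde\phi-\phi$, since the symbol $(s+i\tau)^2+q^2$ obeys the
analogue of (\ref{strip}) for all $a<1$. Each of the three terms in
\[
\tilde M_j-M_j=\langle\phi\psi^e,\tilde\psi_j-\psi_j\rangle
+\langle(\tilde\phi-\phi)\psi^e,\psi_j\rangle
+\langle(\tilde\phi-\phi)\psi^e,\tilde\psi_j-\psi_j\rangle
\]
is thus $O(\varepsilon^2)$, which proves (\ref{polar}).

Equation (\ref{polar}) refers to a given orbit center, whereas a measured
spectrum is a sum over all of them. In a wide wire, it shows that the linear
anisotropy of a given transition comes from orbit centers within a distance of
order $l_m$ from the barriers.

\section{Conclusions}
\label{sec:conclusions}

The transition from valence subbands to Landau levels, which was found
numerically in Ref.~\cite{gf}, ends in a Gaussian law with the exponent
(\ref{alpha}). The composition of a level and the profile of the well affect
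only the subleading terms. For $[010]$ wires we have bounded these terms by
$C\ln^2X$, uniformly in the field and for degenerate levels as well. The
exponent is smaller than for electrons and depends on the direction of the
wire. Both features are due to the warping, and both are lost in the axial
approximation. The same exponent gives the shift of the interband transitions,
and bounds the rate at which their polarization changes from linear to
circular.

The results are asymptotic statements about the one-particle four-band model
with uniform Luttinger parameters in the range (\ref{range}). We have not
evaluated the constants, and we do not claim that a given sample is already in
the asymptotic regime. The model itself requires that the wavevector $X/l_m$
remain within the range of the four-band description. For the polarization we
have obtained upper bounds only. The effects of the mismatch of the $\gamma_i$
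at the interfaces, of the split-off band and of the Coulomb interaction remain
to be determined.

\begin{table}[h]
\begin{tabular}{l|ccc|c|cc}
\hline\hline
 & $\gamma_1$ & $\gamma_2$ & $\gamma_3$ & $\eta^2$ &
 $\alpha$, $[010]$ wire & $\alpha$, $[110]$ wire\\\hline
GaAs & 6.98  & 2.06 & 2.93 & 0.41 & 0.77 & 0.47\\
InP  & 5.08  & 1.60 & 2.10 & 0.36 & 0.80 & 0.50\\
InAs & 20.0  & 8.5  & 9.2  & 0.33 & 0.82 & 0.52\\
GaSb & 13.4  & 4.7  & 6.0  & 0.46 & 0.74 & 0.44\\
Ge   & 13.35 & 4.25 & 5.69 & 0.41 & 0.77 & 0.47\\
\hline\hline
\end{tabular}
\caption{The exponent given by Eq.~(\ref{alpha}). Luttinger parameters are from
Ref.~\cite{vurgaftman} and, for Ge, as quoted in Ref.~\cite{adelsberger}. For
conduction electrons the exponent is 1.}
\label{tab}
\end{table}

\end{document}
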